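# Derangements in simple groups with soluble point stabilisers: a short proof

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let G be a finite non-abelian simple group acting transitively with point stabiliser H. Let Δ be the set of derangements (elements with no fixed point), and put δ = |Δ|/|G|. We prove the following theorem of Burness and Fusari [BF, Theorems B and D(ii)].

**Theorem.** *Suppose that G is primitive and H is soluble. Then:*

1. *δ ≥ 89/325, with equality if and only if G = ²F₄(2)′ and H = 2².[2⁸].S₃.*
2. *G = Δ², that is, every element of G is a product of two derangements.*

**Previous work.** For all sufficiently large simple transitive groups, Fulman and Guralnick [FG] proved that δ ≥ 0.016, and Larsen, Shalev and Tiep [LST] proved that G = Δ².

The only proof of the Theorem that I know is the one in [BF]. For part 1, it counts classes of regular semisimple elements stabiliser by stabiliser, and treats many groups with Magma and GAP. For part 2, it also uses class-covering theorems of Bertram, Brenner, Larsen–Tiep and Guralnick–Malle, and computations of structure constants in GAP, Magma and CHEVIE.

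**What is new.** The proof below needs none of those class counts, covering theorems or machine computations. It makes two changes.

* We count elements by their semisimple parts, regular or not. An exact averaging formula turns the problem into one about the Weyl group. The resulting bounds do not depend on the field, and usually cover all the stabilisers in a group at once.
* We deduce part 2 from the lower bounds on δ by a single character inequality. No product of conjugacy classes is computed.

The tools themselves are known and are credited where they appear. Like [BF], we start from the Li–Zhang list of soluble maximal subgroups, which depends on the classification of finite simple groups. We also read data from printed tables, chiefly the Atlas [At]. No result of [BF] is used. The other results of that paper are not considered here.

## 2. Tools

### Products of two derangements

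Put

$$m=m(G)=\max\{-\operatorname{Re}\chi(g)/\chi(1) : \chi\in\operatorname{Irr}(G),\ g\in G\}.$$

Then 0 < m ≤ 1. The first lemma is a form of Hoffman's ratio bound.

**Lemma 1.** *If δ > m/(1+m), then G = Δ².*

*Proof.* Write the indicator function of Δ as $\sum_\chi c_\chi\chi$. The coefficients are real because Δ = Δ⁻¹. Also $c_1=\delta$ and $\sum_\chi c_\chi^2=\delta$. By the orthogonality relations, for every g ∈ G,

$$\frac{|\{x\in\Delta: x^{-1}g\in\Delta\}|}{|G|}=\sum_\chi c_\chi^2\,\frac{\operatorname{Re}\chi(g)}{\chi(1)}\ \ge\ \delta^2-m(\delta-\delta^2)>0.\qquad∎$$

We have 1/4 < 89/325 < 0.274. So both parts of the Theorem hold, with strict inequality in part 1, whenever

$$\delta>1/2,\qquad\text{or}\qquad \delta\ge0.274\ \text{ and }\ m\le 1/3. \tag{∗}$$

Among the infinite families, we need m only for the following groups.

**Lemma 2.** *We have m ≤ 1/3 for the simple groups L₂(q), L₃(q), ²B₂(q) and ²G₂(q), and for U₃(q) with q ≥ 4.*

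*Proof.* For A₅, L₃(3) and ²B₂(8), the Atlas gives m = 1/3, 3/13 and 1/7. For the other groups, take χ ≠ 1 and g ≠ 1 in the generic character table.

* In L₂(q) with q ≥ 7, characters of degree q or q±1 have values at least −2. Those of degree (q−1)/2 have real part at least −1. Those of degree (q+1)/2 have values at least (1−√q)/2 [Do, §38].
* In L₃(q) and U₃(q) with q ≥ 4, the table in [SF] gives |χ(g)| ≤ χ(1)/(q−1).
* In ²B₂(q) with q ≥ 32, we have |χ(g)|² ≤ |C_G(g)| ≤ q² and χ(1) ≥ (q−1)√(q/2) [Su].
* In ²G₂(q) with q ≥ 27, we have |χ(g)|² ≤ |C_G(g)| ≤ q³ and χ(1) ≥ q²−q+1 [Wa]. ∎

### Averaging over maximal tori

Suppose that $G=\hat G/Z$, where $\hat G=\mathbf G^F$, the algebraic group $\mathbf G$ is simple and simply connected in characteristic p, F is a Steinberg endomorphism, and $Z=Z(\hat G)$. The group $\hat G$ acts through G, so we may speak of its derangements. Let W be the Weyl group. For w ∈ W, let $T_w\le\hat G$ be a maximal torus of type w.

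The identity behind the next lemma is due to Lehrer [Le]. It was applied to proportions of elements in [IKS] and [NP].

**Lemma 3.** *If $\delta_w$ is the proportion of derangements in $T_w$, then*

$$\delta\ \ge\ \frac1{|W|}\sum_{w\in W}\delta_w .$$

*Moreover, if $|T_w|$ has a divisor b coprime to |H||Z|, then $\delta_w\ge 1-1/b$.*

*Proof.* Let $s\in\hat G$ be semisimple and put $\mathbf C=C_{\mathbf G}(s)$. By theorems of Steinberg, $\mathbf C$ is connected, and $|\mathbf C^F|_p^2$ is both the number of its F-stable maximal tori and the number of unipotent elements of $\mathbf C^F$ [C2, 3.5.6, 3.4.1, 6.6.1]. So the number of elements of $\hat G$ with semisimple part s equals the number of F-stable maximal tori of $\mathbf G$ containing s.

Sum this equality over all semisimple derangements s. There are $|\hat G|\,|[w]|/(|T_w||W|)$ tori of type w, where [w] is the F-conjugacy class of w [C2, §3.3]. Hence $|W|^{-1}\sum_w\delta_w$ is the proportion of elements whose semisimple part is a derangement. Every such element is a derangement, because its semisimple part is one of its powers.

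For the last assertion, let π be the set of primes dividing |H||Z|. Every element of $T_w$ with a fixed point lies in the Hall π-subgroup of this abelian group. That subgroup has index at least b. ∎

Now let G be untwisted over $\mathbb F_q$ and put ε = 1, or let G be Uₙ(q) or ²E₆(q) and put ε = −1. We use the usual notation $L_n^\varepsilon(q)$ and $E_6^\varepsilon(q)$. The tori can be labelled so that

$$|T_w|=|f_w(\varepsilon q)|,$$

where $f_w$ is the characteristic polynomial of w in the reflection representation.

Let $a_k(w)$ be the multiplicity of the cyclotomic polynomial $\Phi_k$ in $f_w$, and let $d_i$ be the degrees of W. The Pianzola–Weiss formula [LT, Corollary 10.39] states that

$$\frac1{|W|}\sum_{w\in W}t^{a_k(w)}=\prod_{i:\ k\mid d_i}\Bigl(1-\frac{1-t}{d_i}\Bigr).$$

**Corollary 4.** *Let K be a set of integers k ≥ 3 such that each $f_w$ is divisible by at most one $\Phi_k$ with k ∈ K. Suppose that, for each k ∈ K, the number $\Phi_k(\varepsilon q)$ has a divisor that is at least $b_k$ and is coprime to |H||Z|. Then*

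$$\delta\ \ge\ \sum_{k\in K}\Bigl[\,1-\prod_{i:\ k\mid d_i}\Bigl(1-\frac{1-1/b_k}{d_i}\Bigr)\Bigr].$$

*Proof.* Lemma 3 gives $\delta_w\ge\sum_{k\in K}(1-b_k^{-a_k(w)})$, since at most one term of this sum is nonzero. Now average over W. ∎

For k ≥ 3, Zsigmondy's theorem gives a prime $r_k$ modulo which εq has order k, unless (εq, k) is (2, 6) or (−2, 3). These exceptions will not arise. We have $r_k\equiv1 \pmod k$, so $r_k\ge\max(5,k+1)$ and $r_3\ge7$. Also, $r_k$ divides $\Phi_l(\varepsilon q)$ only if l/k is a power of $r_k$. For ³D₄(q) and ²F₄(q), we define $r_k$ using ε = 1.

### Two elementary counts

**Lemma 5.** *Suppose that H is a Frobenius group with complement C of order k, and that |N_G(C)| ≥ k(k−1). Then δ ≥ 1 − 2/k.*

*Proof.* Every element of H lies in the Frobenius kernel or in a conjugate of C∖{1}. The G-conjugates of the kernel cover at most |G|/k elements. Those of C∖{1} cover at most (k−1)|G|/|N_G(C)| ≤ |G|/k elements. ∎

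**Lemma 6.** *Suppose that a prime r divides |G| exactly once, and that G has c classes of elements of order r. Then the proportion of elements of order divisible by r is c/r.*

*Proof.* If x has order r, then C_G(x) = ⟨x⟩ × O with |O| prime to r, by Schur–Zassenhaus. The elements with r-part x are those of xO. So the class of x accounts for |G : C_G(x)|·|O| = |G|/r elements. ∎

## 3. The possible stabilisers

We use the following consequence of [LZ, Tables 14–20]. For the sporadic groups see also [Wi]. We include the maximal subgroup 59:29 of the Monster, identified later in [DLPP].

We regard A₅, A₆, L₃(2) and ²G₂(3)′ as L₂(4), L₂(9), L₂(7) and L₂(8). We regard G₂(2)′, PSp₄(3) and L₄(2) as U₃(3), U₄(2) and A₈.

**Classification.** *Let H be a soluble maximal subgroup of the simple group G. If G occurs in Table 2 (Section 5), then H is one of the subgroups listed there. Otherwise one of the following holds.*

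* **(a)** G = L₂(q) with q ≠ 5. Here H is a Borel subgroup; or H is dihedral of order 2(q±1)/(2,q−1), with q ≠ 7, 9; or H is A₄ or S₄, with q odd.
* **(b)** G = Aₙ with n ≥ 13 prime and H = n:((n−1)/2); or $G=L_n^\varepsilon(q)$ with n an odd prime and H the normaliser of a Singer torus.
* **(c)** G = A₁₆ and H is a {2,3}-group.
* **(d)** G is $L_6^\varepsilon(3)$, $L_8^\varepsilon(3)$, PSp₈(3), PΩ₁₂⁺(3) or PΩ₁₆⁺(3), and H is a {2,3}-group.
* **(e)** G occurs in Table 1 (Section 4), and every prime dividing |H| divides 6pN, with N as given there.
* **(f)** G is ²B₂(q), ²G₂(q), ³D₄(q) with q ≥ 3, or ²F₄(q) with q ≥ 8. Either H is a Borel subgroup of ²B₂(q) or ²G₂(q); or H is a parabolic subgroup of ³D₄(3) of order 2⁴·3¹²·13; or H = T.X with T a maximal torus and X a {2,3}-group. For ³D₄(q), the order |T| is Φ₃(q)², Φ₆(q)² or Φ₁₂(q). For ²F₄(q), it divides (q+1)²(q²+1)²Φ₁₂(q).

## 4. Cases (a)–(f)

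We verify (∗) in each case. Whenever the bound obtained is at most 1/2, the group is covered by Lemma 2.

### Case (a)

The two tori have cyclic images in G, of coprime orders (q±1)/(2,q−1). Each has weight 1/2 in Lemma 3.

If H is a Borel subgroup, then |H| is coprime to (q+1)/(2,q−1), which is at least 4. So δ ≥ 3/8.

If H is the dihedral normaliser of one torus, then all elements of order greater than 2 in the other torus are derangements. The order of that torus is not 1, 2 or 4, so these elements form at least 2/3 of it. Hence δ ≥ 1/3.

Let H be A₄ or S₄. For q = 7 and q = 9, Lemma 6 with r = 7 and r = 5 gives δ ≥ 2/7 and δ ≥ 2/5. For q ≥ 11, both tori have order at least 5. Together they contain at most 7 elements of order at most 4, counting the identity twice. So δ ≥ 1 − 7/10 = 3/10.

### Case (b)

Here H is a Frobenius group, and we apply Lemma 5.

In Aₙ, the complement has order k = (n−1)/2 and is generated by a product of two k-cycles. Its centraliser in Aₙ has order at least k². So δ ≥ 1 − 2/k > 1/2.

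In $L_n^\varepsilon(q)$, identify the natural module with a field extension of degree n of the field of scalars. The complement C is the Galois group of this extension. By the normal basis theorem, a generator of C is similar to the permutation matrix of an n-cycle. Similar unitary matrices are conjugate in the unitary group. So for either sign we may assume that C is generated by such a permutation matrix, taken in an orthonormal basis when ε = −1.

Since n is odd, the map $\sigma\mapsto\operatorname{sgn}(\sigma)P_\sigma$ embeds Sₙ in G, where $P_\sigma$ is the permutation matrix of σ. Hence |N_G(C)| ≥ n(n−1) and δ ≥ 1 − 2/n. This bound is 1/3 for n = 3, and exceeds 1/2 for n ≥ 5.

### Case (c)

An element of A₁₆ with a cycle of length 7, 10, 11, 13, 14 or 15 is a derangement. These six events are mutually exclusive.

If prescribed cycles leave at least two points unused, then half of their completions are even. So the expected number of k-cycles is 1/k for k ≤ 14, and the expected number of unordered pairs of 7-cycles is 1/98. The 15-cycles form a proportion 2/15 of A₁₆. Therefore

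$$\delta\ge\Bigl(\frac17-\frac1{98}\Bigr)+\frac1{10}+\frac1{11}+\frac1{13}+\frac1{14}+\frac2{15}>\frac12 .$$

### Case (d)

If w² ≠ 1, then $f_w$ has a factor $\Phi_k$ with k ≥ 3. So the prime $r_k\ge5$ divides $|T_w|$, and $\delta_w\ge4/5$.

The Weyl group maps onto S₆, S₈ or W(B₄). In these groups the proportions of solutions of w² = 1 are 76/720, 764/40320 and 76/384, all less than 1/5. Lemma 3 gives δ > (4/5)² > 1/2.

### Case (e)

Apply Corollary 4 with the following data.

**Table 1.**

| G | N | Degrees of W | K | $b_k$ | Lower bound for δ |
|---|---|---|---|---|---|
| $L_3^\varepsilon(q)$, q ≥ 3, not U₃(3) | q²−1 | 2, 3 | 3 | 7 | 2/7 |
| $L_4^\varepsilon(q)$, q ≥ 4 | q²−1 | 2, 3, 4 | 3, 4 | 7, 13 | 2/7 + 3/13 > 0.516 |
| Uₙ(2), n = 6, 9, 12 | 1 | 2, …, n | n/2 < k ≤ n | k+1 | $\sum_{k\in K}1/(k+1)$ > 0.509 |
| PΩ₈⁺(q) | q²−1 | 2, 4, 4, 6 | 3, 4 | 7, 5 | 1/7 + 9/25 > 0.502 |
| F₄(2) | 1 | 2, 6, 8, 12 | 3, 4, 8, 12 | k+1 | 23/128 + 4/25 + 1/9 + 1/13 > 0.527 |
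| $E_6^\varepsilon(q)$ | Φ₃(εq) | 2, 5, 6, 8, 9, 12 | 4, 5, 8, 9 | k+1 | 4/25 + 1/6 + 1/9 + 1/10 > 0.537 |
| E₈(q) | 5Φ₁₂(q)Φ₁₅(q)Φ₃₀(q) | 2, 8, 12, 14, 18, 20, 24, 30 | 5, 7, 8, 9, 14, 18, 20, 24 | k+1 | 59/864 + 1/16 + 35/243 + 1/20 + 1/15 + 1/19 + 1/21 + 1/25 > 0.531 |

We check the two hypotheses of the corollary.

*The divisors.* In every row, Z is a {2,3}-group, and $r_k$ does not divide 6pN for k ∈ K. So we may take the divisor $r_k$. The one exception is k = 4 in the second row, where we take (q²+1)/(2,q−1). This number is at least 13 and is also coprime to 6pN.

*At most one factor.* In Sₙ with k > n/2, the polynomial $\Phi_k$ divides $f_w$ exactly when w has a k-cycle. This happens for at most one such k. In the other Weyl groups, comparing degrees leaves only these products to exclude:

* Φ₃Φ₄ in types D₄ and F₄;
* Φ₄Φ₅ and Φ₄Φ₈ in type E₆;
* Φ₅Φ₈ in type E₈.

None occurs among the characteristic polynomials listed in [C1].

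### Case (f)

Here Z = 1. Each row below lists some numbers. After each, in parentheses, is the proportion of w ∈ W for which that number divides $|T_w|$. The events in a row are mutually exclusive. These data come from the lists of maximal tori in [Su, Wa, DM, Sh]: the weight of a class of tori is the reciprocal of the order of its relative Weyl group.

| G | Divisors and proportions |
|---|---|
| ²B₂(q) | q−1 (1/2); q±√(2q)+1 (1/4 each) |
| ²G₂(q) | (q−1)/2 (1/2); (q+1)/4 (1/6); q±√(3q)+1 (1/6 each) |
| ³D₄(q) | r₃ (3/8); r₆ (3/8); r₁₂ (1/4) |
| ²F₄(q) | q−1 (9/16); r₆ (1/6) |

The numbers in a row are pairwise coprime and prime to 6p. They are at least 5, and at least 7 in the last two rows. By the description in (f), |H| is coprime to all but at most one of them, and to both in the last row. Lemma 3 now gives:

* δ ≥ (1/2)(4/5) = 2/5 for ²B₂(q) and ²G₂(q);
* δ ≥ (5/8)(6/7) > 1/2 for ³D₄(q) and ²F₄(q).

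## 5. The remaining groups

The groups that remain are all in the Atlas. The groups M₂₂, M₂₄ and HS have no soluble maximal subgroup. Table 2 covers the rest, with the following conventions.

* The symbol ★ stands for any maximal subgroup that is a {2,3}-group.
* A term [c/r] means that the prime r divides |G| exactly once, that r does not divide |H|, and that G has at least c classes of elements of order r. By Lemma 6, this contributes at least c/r to δ.
* A term such as 2/12 (12AB) records that the two classes 12A and 12B consist of derangements and have centralisers of order 12.
* The last column is an upper bound for m, read from the character table of G. A blank means m ≤ 1/3.

In each row, no element order is divisible by two of the bracketed primes, and the named classes have orders prime to all of them. So the contributions add. Decimals are rounded down.

**Table 2.**

| G | H | Lower bound for δ | Value | m ≤ |
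|---|---|---|---|---|
| A₇, A₈, U₄(3) | ★ | [2/7] | .285 | |
| A₉, PSp₆(3), Ω₇(3) | ★ | [1/5]+[1/7] | .342 | 1/2 |
| A₁₂, Co₃ | ★ | [1/7]+[2/11] | .324 | |
| U₅(2), M₁₁, M₁₂ | ★ | [1/5]+[2/11] | .381 | 3/5 |
| Suz, Fi₂₂, Fi₂₃ | ★ | [1/7]+[1/11]+[1/13] | .310 | 4/9 |
| L₄(3) | ★ | [4/13] | .307 | |
| G₂(3) | ★ | [1/7]+[2/13] | .296 | |
| J₃ | ★ | [2/5] | .400 | |
| Sp₆(2) | [2⁷]:(S₃×S₃) | [1/5]+[1/7]+1/9 (9A) | .453 | 5/7 |
| U₃(3) | 3¹⁺²:8 | [2/7]+1/16 (4C) | .348 | 1/2 |
| U₃(3) | 4.S₄ | [2/7]+1/9 (3B) | .396 | 1/2 |
| U₃(3) | 4²:S₃ | [2/7]+2/12 (12AB) | .452 | 1/2 |
| U₄(2) | 3¹⁺²:2A₄ | [1/5]+1/8 (4B)+1/12 (6F) | .408 | 3/5 |
| U₄(2) | 3³:S₄ | [1/5]+1/48 (4A)+2/12 (12AB) | .387 | 3/5 |
| U₄(2) | 2.(A₄×A₄).2 | [1/5]+2/9 (9AB) | .422 | 3/5 |
| ³D₄(2) | [2¹¹]:(7×S₃), 7²:2A₄ | [3/13]+3/18 (18ABC) | .397 | |
| ³D₄(2) | ★, 13:4 | 3/56 (14ABC)+3/21 (21ABC)+3/28 (28ABC) | .303 | |
| ²F₄(2)′ | 2.[2⁸].5.4 | [2/13]+2/12 (12AB) | .320 | |
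| ²F₄(2)′ | 5²:4A₄ | [2/13]+4/16 (16A–D) | .403 | |
| ²F₄(2)′ | 2².[2⁸].S₃ | [2/13]+1/50 (5A)+1/10 (10A) | **89/325** | |
| M₂₃ | 23:11 | [2/7] | .285 | |
| McL | 5¹⁺²:3:8 | [2/7] | .285 | |
| J₁ | 2³:7:3, 7:6, 19:6 | [2/5] | .400 | |
| J₁ | 11:10, D₆×D₁₀ | [1/7]+[3/19] | .300 | |
| J₂ | ★, 5²:D₁₂ | [1/7]+2/15 (15AB) | .276 | |
| J₄ | 11¹⁺²:(5×2S₄), 37:12 | [2/7] | .285 | |
| J₄ | 29:28, 43:14 | [1/5]+[3/31] | .296 | |
| Co₁ | ★, 7²:(3×2A₄) | [1/11]+[1/13]+[2/23]+1/35 (35A) | .283 | |
| Co₂ | 5¹⁺²:4S₄ | [1/7]+[1/11]+[2/23] | .320 | 4/9 |
| He | 7¹⁺²:(S₃×3) | [2/17]+2/12 (12AB) | .284 | |
| He | 5²:4A₄ | [2/17]+4/21 (21A–D) | .308 | |
| Ru | 5¹⁺²:[2⁵] | [1/7]+[1/13]+[2/29] | .288 | |
| O'N | 3⁴:2¹⁺⁴D₁₀ | [1/11]+[3/19]+[2/31] | .313 | |
| HN | 5¹⁺⁴:2¹⁺⁴.5.4 | [1/7]+[1/11]+[2/19] | .339 | |
| Ly | 37:18, 67:22 | [1/7]+[5/31] | .304 | |
| Fi₂₄′ | 29:14 | [1/11]+[1/13]+[1/17]+[2/23] | .313 | |
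| Th | ★, 7²:(3×2S₄) | [1/13]+[1/19]+[2/31]+1/20 (20A)+2/30 (30AB) | .310 | |
| Th | 5¹⁺²:4S₄, 31:15 | [1/13]+[1/19]+3/27 (27ABC)+3/36 (36ABC) | .323 | |
| B | ★, 47:23 | [1/11]+[1/13]+[1/17]+[1/19] | .279 | |
| M | 13¹⁺²:(3×4S₄), 41:40, 59:29 | [1/17]+[1/19]+[2/23]+[2/31]+[2/47] | .305 | |

**The named classes consist of derangements.** For U₃(3) and U₄(2), the permutation characters printed in the Atlas vanish on them. In every other row, H has no element of the given order. This follows from Lagrange's theorem, with three exceptions:

* In Sp₆(2), a Sylow 3-subgroup of H is non-cyclic of order 9.
* In ²F₄(2)′, a Sylow 2-subgroup of 5²:4A₄ is non-cyclic of order 16.
* In J₂, the elements of order 3 in 5²:D₁₂ act non-trivially on 5². They therefore act without nonzero fixed points, so there is no element of order 15.

**The bounds on m.** Since |χ(g)|² ≤ |C_G(g)|, only table entries with χ(1)² < 9|C_G(g)| need to be read. The large ratios come from the non-trivial characters of least degree. For example, χ(g)/χ(1) takes the values −5/7 in Sp₆(2), −3/5 in U₄(2), −6/10 in U₅(2), −3/6 in U₃(3) and −34/78 in Fi₂₂.

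For m ≤ 1/3, 4/9, 1/2, 3/5 and 5/7, Lemma 1 applies once δ exceeds 1/4, 4/13, 1/3, 3/8 and 5/12 respectively. Every row exceeds its threshold, so G = Δ². Every row also gives δ > 89/325, except for the row in bold.

**Equality.** Let G = ²F₄(2)′ and H = 2².[2⁸].S₃, so |H| = 2¹¹·3. The bold row counts exactly the elements of orders 5, 10 and 13. Their proportion is

$$\frac1{50}+\frac1{10}+\frac2{13}=\frac{89}{325}.$$

Every other element is a 2-element or has order 3, 6 or 12. We show that each of these has a fixed point.

This holds for 2-elements because H contains a Sylow 2-subgroup of G. It holds for elements of order 3 because they form a single class. An element of order 6 or 12 centralises an involution. The involution centralisers have orders 2¹¹·5 and 2⁹·3, so the element lies in a subgroup of order 2⁹·3.

The maximal subgroups of G are L₃(3):2, 2.[2⁸].5.4, L₂(25), H, A₆.2² and 5²:4A₄. Only the conjugates of H have order divisible by 2⁹·3. So the element lies in a conjugate of H.

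Thus δ = 89/325 in this case, and the Theorem is proved. ∎
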